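\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}

\newcommand{\1}{{\bf 1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{\mathbb{P}_X}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hG}{\hat{\Gamma}}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title{Optimal rates for confidence sets with expected sizes\\ in Multiclass Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

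\begin{abstract}
A confidence set assigns several of $K$ labels to an instance, under a budget $\beta$ on their expected number. Denis and Hebiri built such sets by convex risk minimization. Under a margin condition with exponent $\alpha$ they obtained rates that are linear in $K$, and they conjectured that this dependence is the right one. We show that it is not. For the usual losses we raise their exponent from $\alpha/(\alpha+2)$ to $(\alpha+1)/(\alpha+2)$, reduce the factor $K$ to $K^{1/(\alpha+2)}$, and remove $K$ from the cost of the unlabeled sample. A remainder of order $K/n$, for $n$ labeled observations, is unavoidable for their procedure, but it disappears when the number of labels per instance is capped. The rate is then bounded uniformly in $K$. For the aggregation of a finite dictionary we determine the minimax rate jointly in the two sample sizes, $K$, $\beta$, the size of the dictionary, its approximation error and the margin constant, up to factors that depend only on $\alpha$.
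\end{abstract}

\section{Introduction}

When a classification problem has many similar classes, a short list of labels is often a more useful prediction than a single one. Denis and Hebiri~\cite{DH} proposed to fix the expected length $\beta$ of the list and to minimize the probability that it misses the true label. Their procedure $\hG$ first minimizes an empirical convex risk over a class $\cF$ of scores, using $n$ labeled observations. It then thresholds the selected score, using $N$ unlabeled observations. Their main result (Theorem~2 in the arXiv version) bounds the excess risk by
\begin{equation}\label{eq:old}
\bE|\Delta\cR(\hG)|\lesssim K^{\frac{s}{\alpha+s}}\Big\{\inf_{f\in\cF}\Delta R_\phi(f)+\frac{K\log M_n}{n}\Big\}^{\frac{\alpha}{\alpha+s}}+\frac{K}{\sqrt N}.
\end{equation}
Here $K$ is the number of classes, $\alpha$ is the margin exponent, $M_n$ is a covering number of $\cF$, and $s$ is a parameter of the loss $\phi$, equal to $2$ for the usual losses. They asked for the minimax rate and conjectured that it is linear in $K$. The question matters because confidence sets are meant for large $K$.

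We first improve~\eqref{eq:old} in the setting where it was proved. Put $\epsilon_n=\inf_{f\in\cF}\Delta R_\phi(f)+\log(M_n)/n$. For $s=2$, Theorem~\ref{th:erm} gives
\begin{equation}\label{eq:new}
\bE|\Delta\cR(\hG)|\lesssim\min\Big\{\sqrt{\epsilon_n},\;K^{\frac1{\alpha+2}}\epsilon_n^{\frac{\alpha+1}{\alpha+2}}\Big\}+\frac{U\log M_n}{n}+\frac1{\sqrt N},
\end{equation}
where $U$ is the largest number of labels that the procedure may output at one point. The procedure of~\cite{DH} is the case $U=K$, and for it the middle term cannot be removed. However, $U$ may be taken to be a constant that depends only on the margin condition. For general $s$ we find the exact exponent in the underlying calibration inequality.

We then answer the minimax question for finite dictionaries. Theorem~\ref{th:minimax} gives matching upper and lower bounds with no logarithmic gap. It shows that~\eqref{eq:new} with constant $U$ is optimal. It also covers budgets and margin constants that grow with $K$, where the cost of estimating the threshold passes from a square-root rate to a cube-root rate.

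\bigskip
\noindent{\it Related works:}
The closest work after~\cite{DH} is that of Chzhen, Denis and Hebiri~\cite{CDH}. They point out that the exponent in~\eqref{eq:old} is worse than in standard classification, and they obtain nearly minimax rates for plug-in rules under H\"older smoothness and a strong density assumption. Their constants may depend on $K$. The idea of adding the errors on the risk and on the size, and the lower bound $(n+N)^{-1/2}$ for fixed $K$, come from that paper. We assume no smoothness and control the scores only in an integrated sense. Lorieul, Joly and Shasha~\cite{LJS} prove regret bounds for plug-in rules and strongly proper losses, without a margin condition. Cl\'emen\c{c}on and Vayatis~\cite{CV} study binary classification under a mass constraint, with fast rates under additional regularity. Sets subject to both an average and a pointwise size constraint were introduced in~\cite{CDHL}; here the pointwise constraint serves as a regularizer.

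When the threshold is known, the exponent $(\alpha+1)/(\alpha+s)$ is classical~\cite{BJM,AT,YW}. Our proofs also use the exponential moment argument for likelihood maximizers~\cite{BC,Zhang}, one-sided bounds by truncation in the spirit of~\cite{Men}, and the methods of Assouad and Le Cam~\cite{Tsy}.

\bigskip
\noindent{\it Notation:}
The pair $(X,Y)$ takes values in $\Omega=\cX\times\cY$, where $\cX$ is an uncountable standard Borel space and $\cY=\{1,\dots,K\}$. We write $p_k(x)=\mathbb P(Y=k|X=x)$. A score $f=(f_1,\dots,f_K)$ is viewed as the function $(x,k)\mapsto f_k(x)$ on $\Omega$, and so is $p$. A confidence set is a measurable set $\Gamma\subset\Omega$, with sections $\Gamma(x)\subset\cY$. Let $\nu$ be the product of $\PX$ and the counting measure. The risk and the information of $\Gamma$ are
\[
\cR(\Gamma)=\mathbb P(Y\notin\Gamma(X))=1-\int_\Gamma p\,d\nu,\qquad \cI(\Gamma)=\E|\Gamma(X)|=\nu(\Gamma).
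\]
We observe $n$ copies $(X_i,Y_i)$ of $(X,Y)$ and $N$ copies $X'_i$ of $X$, all independent. The symbols $\bP$ and $\bE$ refer to these data, and estimators are assumed to be measurable. The symbol $\lesssim$ hides a constant whose dependence is specified in the statement being proved.

\bigskip
\noindent{\it Organization of the paper:}
Section~\ref{sec:oracle} recalls the oracle and draws two consequences of the margin condition. Section~\ref{sec:erm} treats empirical risk minimization, and Section~\ref{sec:agg} gives the minimax rate of aggregation. Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Confidence sets for multiclass classification}\label{sec:oracle}

\subsection{Notation and definition}

Fix $\beta\in(0,K)$. Let $G(t)=\nu(p>t)$ and $\theta=\inf\{t\in[0,1]:G(t)\le\beta\}$. Throughout the paper we make the two distributional assumptions of~\cite{DH}, with parameters $\alpha,c>0$.
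{\it
\begin{itemize}
\item[{\bf(A1)}] Each $p_k(X)$ has a continuous distribution function.
\item[{\bf(M)}] For all $k\in\cY$ and $t>0$, $\ \PX(|p_k(X)-\theta|\le t)\le ct^\alpha$.
\end{itemize}}
\noindent By (A1), $\nu$ has no atoms, $\theta>0$, and the Oracle $\beta$-set $\Gamma^*=\{p\ge\theta\}$ has information $\beta$. Since $\int p\,d\nu=1$, we have $\theta\beta\le1$. Write $\Delta\cR(\Gamma)=\cR(\Gamma)-\cR(\Gamma^*)$. Every $\Gamma$ satisfies
\begin{equation}\label{eq:excess}
\cE(\Gamma):=\int_{\Gamma\triangle\Gamma^*}|p-\theta|\,d\nu=\Delta\cR(\Gamma)+\theta(\cI(\Gamma)-\beta),
\end{equation}
because both sides equal $\int_{\Gamma^*}(p-\theta)\,d\nu-\int_\Gamma(p-\theta)\,d\nu$. In particular, $\Gamma^*$ has the smallest risk among the sets with information at most $\beta$.

\subsection{Properties of the oracle confidence sets}

At any point, the oracle outputs at most $D:=\min\{K,1/\theta\}$ labels. The first statement below is the usual consequence of a margin condition. The second says that (M) also bounds $D$, whatever the value of $K$.

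\begin{proposition}\label{pr:margin}
\begin{itemize}
\item[$i)$] If $\nu(S)=m>0$, then $|p-\theta|>(m/(2cK))^{1/\alpha}$ on a subset of $S$ of measure at least $m/2$. Consequently,
$m\le2(cK)^{\frac1{1+\alpha}}\big(\int_S|p-\theta|\,d\nu\big)^{\frac\alpha{1+\alpha}}$.
\item[$ii)$] $\beta\le D\le2(2c)^{1/\alpha}$.
\end{itemize}
\end{proposition}

\section{Empirical risk minimization}\label{sec:erm}

\subsection{$\phi$-risk}

Let $\phi:\mathbb R\to\mathbb R$ be convex and let $Z_k=2\cdot\1_{\{Y=k\}}-1$. The $\phi$-risk is $R_\phi(f)=\E\sum_k\phi(Z_kf_k(X))$. Put
\[
\varphi_p(z)=p\phi(z)+(1-p)\phi(-z),\qquad H_p(z)=\varphi_p(z)-\inf_{\mathbb R}\varphi_p .
\]
The excess $\phi$-risk is $\Delta R_\phi(f)=\int H_p(f)\,d\nu$. We use the conditions of~\cite{DH} on the loss.
{\it
\begin{itemize}
\item[{\bf(L1)}] For some $\delta^*$, the derivatives $\phi'(\pm\delta^*)$ exist, are negative, and satisfy $\theta=\phi'(\delta^*)/(\phi'(\delta^*)+\phi'(-\delta^*))$. Moreover, $|p-\theta|^s\le C_0H_p(-\delta^*)$ holds $\nu$-a.e.
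\item[{\bf(L2)}] For some $B>|\delta^*|$ and $c_1>0$, the loss $\phi$ is $L$-Lipschitz on $[-B,B]$, and all scores $f,g$ bounded by $B$ satisfy
\[
\frac{R_\phi(f)+R_\phi(g)}2-R_\phi\Big(\frac{f+g}2\Big)\ge c_1\int(f-g)^2\,d\nu .
\]
\end{itemize}}
\noindent In~\cite{DH} the two conditions in (L2) are stated without a range. They cannot hold together on all of $\mathbb R$, so we impose them only on $[-B,B]$. Since $|p-\theta|\le1$, we may and do assume $s\ge2$. The least squares, logistic and boosting losses satisfy these conditions with $s=2$. For least squares, $\phi(z)=(1-z)^2$, one can take $B=1$, $L=4$ and $C_0=c_1=1/4$.

\subsection{Calibration inequality for confidence sets}

Define
\[
\gamma=\min\Big\{\frac{\alpha+1}{\alpha+s},\ \frac{\alpha+1/(s-1)}{\alpha+2}\Big\},\qquad
\Psi(\epsilon)=\min\big\{\epsilon^{\frac1{2s-2}},\ K^{1-\gamma}\epsilon^\gamma\big\}.
\]
The function $\Psi$ is increasing and concave. We always have $\gamma>\alpha/(\alpha+s)$, and $\gamma=(\alpha+1)/(\alpha+s)$ unless $2<s<2+1/\alpha$.

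\begin{theorem}\label{th:calib}
Assume (L1) and (L2). Let $f$ be a score bounded by $B$. Let $\Gamma$ satisfy $\cI(\Gamma)=\beta$ and $\{f>\tau\}\subset\Gamma\subset\{f\ge\tau\}$ for some $\tau$. Then
\[
\Delta\cR(\Gamma)\le C\,\Psi(\Delta R_\phi(f)),
\]
where $C$ depends only on $\alpha,c,s,C_0,c_1$ and $L$.
\end{theorem}

Neither the exponent $\gamma$ nor the power of $K$ can be improved.

\begin{proposition}\label{pr:sharp}
Let $\alpha>0$, $s\ge2$, $K\ge4$ and $\beta=1/2$. For every sufficiently small $\epsilon>0$, there are a distribution, a loss, a score $f$ and a set $\Gamma$ as in Theorem~\ref{th:calib} such that
\[
\Delta R_\phi(f)\le\epsilon\qquad\text{and}\qquad\Delta\cR(\Gamma)\ge c'K^{1-\gamma}\epsilon^\gamma .
\]
The constants $c'>0$ and $c,C_0,c_1,L,B$ depend only on $\alpha$ and $s$.
\end{proposition}

\subsection{Data-driven procedure}

We break ties explicitly, so that no continuity assumption on the estimated scores is needed. Fix a Borel injection $\iota:\cX\to[0,1]$. Given real measurable functions $h_1,\dots,h_r$ on $\Omega$, the {\it ranking by $(h_1,\dots,h_r)$} is the total order $\succeq$ on $\Omega$ that compares the vectors $(h_1(x,k),\dots,h_r(x,k),-k,\iota(x))$ lexicographically. An {\it upper set} is a set that contains, with each of its points, all the points ranked above it.

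Upper sets are measurable and nested. Since $\nu$ has no atoms, taking quantiles of the successive coordinates shows that their information takes every value in $[0,K]$, and their risk every value in $[0,1]$. We denote by $\tG$ an upper set with information $\beta$. With $\hat\nu(S)=N^{-1}\sum_i|S(X'_i)|$, the {\it empirical $\beta$-set} of the ranking is
\[
\hG=\big\{u\in\Omega:\ \hat\nu(\{v:v\succeq u\})\le\beta\big\}.
\]
It is the largest upper set $S$ with $\hat\nu(S)\le\beta$.

\begin{definition}
Let $\hat f$ minimize over $\cF$ the empirical $\phi$-risk of the labeled sample. For an integer $U\le K$, let $\Omega_U(x)$ consist of the $U$ labels with the largest values of $\hat f_k(x)$, ties being resolved in favor of small labels. We denote by $\hG_U$ the empirical $\beta$-set of the ranking by $(\1_{\Omega_U},\hat f)$. The cap $U$ is {\rm admissible} if $U\ge\min\{K,6(2c)^{1/\alpha}\}$.
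\end{definition}

An admissible cap exceeds $\beta$ by Proposition~\ref{pr:margin}, so that $\hG_U\subset\Omega_U$. The value $U=K$ is always admissible. When the $\hat f_k(X)$ have continuous distributions, as assumed in~\cite{DH}, the set $\hG_K$ is the estimator of that paper up to a $\nu$-null set.

\subsection{Rates of convergence}

\begin{theorem}\label{th:erm}
Assume (L1) and (L2). Let $\cF$ be a class of scores bounded by $B$, not necessarily convex, that is covered by $M_n\ge2$ balls of radius $1/n$ in the supremum norm. Put $\epsilon_n=\inf_{f\in\cF}\Delta R_\phi(f)+\log(M_n)/n$. For every admissible $U$,
\begin{align*}
\bE|\Delta\cR(\hG_U)|&\le C\Big\{\Psi(\epsilon_n)+\frac{U\log M_n}n+\frac1{\sqrt N}\Big\},\\
\bE|\cI(\hG_U)-\beta|&\le C\Big\{\Psi(\epsilon_n)+\frac{U\log M_n}n+\frac1{\sqrt N}+\frac UN\Big\},
\end{align*}
where $C$ depends only on $\alpha,c,s,C_0,c_1$ and $L$.
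\end{theorem}

With $U=K$, the first bound implies~\eqref{eq:old} up to constants, and improves its dependence on $n$, on $K$ and on the approximation error. With the smallest admissible $U$, both errors are of order at most $\Psi(\epsilon_n)+N^{-1/2}$. For least squares this is at most $\sqrt{\epsilon_n}+N^{-1/2}$, for any number of classes. If $c$ and $\alpha$ are unknown, the cap $U=\min\{K,\lceil\log n\rceil\}$ is admissible for large $n$.

The next result shows that a cap is needed.

\begin{proposition}\label{pr:cap}
Consider the least squares loss, with $\beta=1$, $K\ge4$, $c=6^\alpha$ and $B=3$. Let $d\ge1$ be an integer with $Kd\le n$. There are a distribution and a class $\cF$ of $2^d$ scores, with $\inf_\cF\Delta R_\phi$ arbitrarily small, such that for every choice of the empirical minimizer
\[
\liminf_{N\to\infty}\bE\,\Delta\cR(\hG_K)\ge\frac{Kd}{50n}.
\]
The same holds for the convex hull of $\cF$, for which $\log M_n=O(d\log n)$.
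\end{proposition}

For instance, take $d=1$, $n=K\to\infty$ and $N$ large. The procedure of~\cite{DH} is then inconsistent, whereas its capped version is consistent.

\section{Application to confidence sets aggregation}\label{sec:agg}

We now let $\beta$ and $c$ vary as well. A {\it dictionary} is a family $\cQ$ of at most $M$ measurable maps from $\cX$ to the probability simplex of $\mathbb R^K$. Let $\mathcal P(\cQ,a)$ be the set of distributions that satisfy (A1), (M) and
\[
\min_{q\in\cQ}\int(q-p)^2\,d\nu\le a .
\]
This integral is one quarter of the excess least squares risk of the score $2q-1$. Projecting an arbitrary $q$ onto the simplex can only decrease it.

A set may match the risk of the oracle simply by exceeding the budget. A lower bound must therefore take the size into account, and we use
\[
\cL(\Gamma)=|\Delta\cR(\Gamma)|+\frac{|\cI(\Gamma)-\beta|}\beta .
\]
This is the discrepancy of~\cite{CDH}, with the size measured in relative terms. By~\eqref{eq:excess}, $\cL(\Gamma)\ge\cE(\Gamma)$.

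\subsection{Description of the procedure}

Let $\lambda=1/\beta$. On the first $n_1=\lceil n/2\rceil$ labeled observations, select $\hat q\in\cQ$ by minimizing the empirical mean of
\[
\ell_q(x,y)=-\log(q_y(x)+\lambda)-\lambda\sum_{k=1}^K\log(q_k(x)+\lambda).
\]
This is the cross-entropy with label smoothing~\cite{Sze}, the prediction being smoothed in the same way as the label.

The remaining $N'=N+\lfloor n/2\rfloor$ features serve as the unlabeled sample. Put $T=(N')^{1/3}$. Let $t_0=1/(\beta T)$ if $K>\beta T$, and $t_0=0$ otherwise. We define $\hG^{\rm ag}$ as the empirical $\beta$-set of the ranking by $\hat q\,\1_{\{\hat q\ge t_0\}}$. The procedure does not use $\alpha$, $c$ or $a$.

\subsection{Optimality of the algorithm}

Put $\kappa=cK/\beta^{1+\alpha}$ and
\[
\Phi(\epsilon)=\min\Big\{\sqrt\epsilon,\ \kappa^{\frac1{\alpha+2}}\epsilon^{\frac{\alpha+1}{\alpha+2}}\Big\}.
\]
Define
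\[
\mathfrak r=\min\Big\{1,\ \Phi\Big(\beta a+\frac{\log M}n\Big)\Big\}
+\min\bigg\{\sqrt{\frac{\min\{K,c^{1/\alpha}\}}{\beta(n+N)}},\ \frac1{(n+N)^{1/3}}\bigg\}.
\]

\begin{theorem}\label{th:minimax}
There is a constant $C_\alpha$, depending only on $\alpha$, such that the following holds for all $n,M\ge2$, $N\ge0$ and $a\ge0$.
\begin{itemize}
\item[$i)$] If $1\le\beta<K$, then $\bE\,\cL(\hG^{\rm ag})\le C_\alpha\mathfrak r$ for every dictionary $\cQ$ and every distribution in $\mathcal P(\cQ,a)$.
\item[$ii)$] If $K\ge3$, $1\le\beta\le K/2$ and $c\ge2(60\beta)^\alpha$, then there is a dictionary $\cQ$ such that
\[
\inf_{\hG}\ \sup_{\mathbb P\in\mathcal P(\cQ,a)}\bE\,\cL(\hG)\ge\mathfrak r/C_\alpha,
\]
where the infimum is over all estimators based on the two samples.
\end{itemize}
\end{theorem}

The condition on $c$ is necessary up to a factor depending on $\alpha$: by Proposition~\ref{pr:margin}, the model is empty if $c<(\beta/2)^\alpha/2$.

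For fixed $\beta$ and $c$, and $\epsilon=a+\log(M)/n\le1$, the minimax rate is
\[
\min\Big\{\sqrt\epsilon,\ K^{\frac1{\alpha+2}}\epsilon^{\frac{\alpha+1}{\alpha+2}}\Big\}+\frac1{\sqrt{n+N}} .
\]
Its first term grows like $K^{1/(\alpha+2)}$ until $K$ reaches $\epsilon^{-\alpha/2}$, and is constant afterwards. When $N\ge n$, Theorem~\ref{th:erm} shows that capped least squares over $\cF=2\cQ-1$ also attains this rate. For arbitrary $\beta$ and $c$, the rate never exceeds $\sqrt{\beta a+\log(M)/n}+(n+N)^{-1/3}$, and this order is attained when $K$ and $c$ are large.

\section{Conclusion}\label{sec:concl}

The optimal rate for confidence sets with expected size is not linear in the number of classes, and it stays bounded as that number grows. The linear term that remains for the original procedure comes from rare instances at which too many labels receive a high score. A pointwise cap removes it.

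Our optimality statements have three limits. For $s>2$, they concern the calibration inequality and not the minimax rate. The minimax lower bound is proved for $1\le\beta\le K/2$. Finally, it is exact for finite dictionaries; passing to the convex hulls of our dictionaries multiplies $\log M_n$ by a factor of order at most $\log n$.

\section{Appendix}

\subsection{Technical lemma}

The following lemma controls the effect of the unlabeled sample for an arbitrary fixed ranking.

\begin{lm}\label{lm:unl}
Let $\tG$ and $\hG$ be associated with a fixed ranking, and put $e=\Delta\cR(\tG)=\cE(\tG)$.
\begin{itemize}
\item[$i)$] $\bE(-\Delta\cR(\hG))_+\le2/\sqrt N$.
\item[$ii)$] $\bE(\beta-\cI(\hG))_+\le4De+6\sqrt{D\beta/N}$.
\item[$iii)$] Suppose that an upper set $\Omega_0$ satisfies $\beta<|\Omega_0(x)|\le U$ for all $x$. Then, with $v=\min\{U\beta,\,D\beta+UDe\}$ and an absolute constant $C$,
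\[
\bE|\cI(\hG)-\beta|\le C\big(\sqrt{v/N}+U/N\big).
\]
\end{itemize}
\end{lm}

\begin{proof}
$i)$ For $0<r\le\cR(\Gamma^*)$, take an upper set $S$ with $\Delta\cR(S)=-r$. If $\Delta\cR(\hG)<-r$, then $S\subset\hG$, and so $\hat\nu(S)\le\beta$. The function
\[
W(x)=\sum_{k\in S(x)}p_k(x)-\sum_{k=1}^K(p_k(x)-\theta)_+
\]
takes values in $[-1,1]$, satisfies $W(x)\le\theta|S(x)|$, and has mean $\theta\beta+r$. On the event considered, its empirical mean is at most $\theta\beta$. Hoeffding's inequality bounds the probability by $e^{-Nr^2/2}$. Integrate in $r$.

$ii)$ Let $S_0=\emptyset$ if $D=K$, and $S_0=\tG\cap\{p<\theta/2\}$ otherwise. Then $\nu(S_0)\le2De$, and the sections of $\tG\setminus S_0$ have at most $2D$ elements. For $0<r<\beta$, take an upper set $S\subset\tG$ with $\nu(S)=\beta-r$. If $\cI(\hG)<\beta-r$, then $\hat\nu(S)>\beta$. Hence either $\hat\nu(S_0)>r/2$ or $(\hat\nu-\nu)(S\setminus S_0)>r/2$. By Chebyshev's inequality,
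\[
\bP(\cI(\hG)<\beta-r)\le\bP(\hat\nu(S_0)>r/2)+\min\Big\{1,\frac{8D\beta}{Nr^2}\Big\}.
\]
The integral in $r$ is at most $2\nu(S_0)+2\sqrt{8D\beta/N}$.

$iii)$ Both $\tG$ and $\hG$ are contained in $\Omega_0$. Splitting $\tG$ along $S_0$ gives
\[
\E|\tG(X)|^2\le\min\{U\beta,\ 4D\beta+4UDe\}\le4v.
\]
An upper set $S\subset\Omega_0$ with $\nu(S)=\beta\pm r$ therefore satisfies $\E|S(X)|^2\le8v+2Ur$. Fix such a set for each sign for which one exists. If $|\cI(\hG)-\beta|>r$, then either the larger set has $\hat\nu(S)\le\beta$ or the smaller one has $\hat\nu(S)>\beta$. Bernstein's inequality gives
\[
\bP(|\cI(\hG)-\beta|>r)\le2\exp\Big(-\frac{Nr^2}{16v+5Ur}\Big),
\]
and we integrate in $r$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:margin}}

Summing (M) over $k$ gives $\nu(|p-\theta|\le t)\le cKt^\alpha$. The right side equals $m/2$ for $t=(m/(2cK))^{1/\alpha}$. Thus $\int_S|p-\theta|\,d\nu\ge mt/2$, and $i)$ follows.

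We already know that $\beta\le D$. By Markov's inequality, $\nu(p>2/K)\le K/2$. On the set $\{p\le2/K\}$ we have $|p-\theta|\le\max\{\theta,2/K\}\le2/D$. Hence $K/2\le cK(2/D)^\alpha$, which proves $ii)$. \qed

\subsection{Proof of Theorem~\ref{th:calib}}

We first make (L2) pointwise. Apply it to $f=z\1_S$ and $g=z'\1_S$, for arbitrary measurable $S$ and rational $z,z'$. By continuity, at $\nu$-almost every point of $\Omega$,
\begin{equation}\label{eq:sc}
\frac{\varphi_p(z)+\varphi_p(z')}2-\varphi_p\Big(\frac{z+z'}2\Big)\ge c_1(z-z')^2\qquad\text{for all }z,z'\in[-B,B].
\end{equation}
Thus $z\mapsto\varphi_p(z)-4c_1z^2$ is convex on $[-B,B]$. Let $\mu=-\phi'(\delta^*)-\phi'(-\delta^*)\in(0,2L]$. By (L1), $\varphi_p'(-\delta^*)=-\mu(p-\theta)$. The tangent inequality at $-\delta^*$ and (L1) give, with $y=\mu(f+\delta^*)$,
\begin{equation}\label{eq:key}
H_p(f)\ge\frac{|p-\theta|^s}{C_0}-(p-\theta)y+\frac{c_1}{L^2}\,y^2\qquad\nu\text{-a.e.}
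\end{equation}

Theorem~\ref{th:calib} is the case $U=K$, $J=\emptyset$ of the next lemma.

\begin{lm}\label{lm:robust}
Let $U$ be admissible and let $f$ be bounded by $B$. Let $\Gamma\subset\{f\ge\tau\}$ have information $\beta$ and sections of size at most $U$. Suppose that $\Gamma(x)\supset\{k:f_k(x)>\tau\}$ whenever $|\Gamma(x)|<U$. Then, for every measurable $J\subset\cX$,
\[
\Delta\cR(\Gamma)\le C\Psi(\epsilon)+4U\,\PX(J),\qquad\text{where }\ \epsilon=\int_{(\Gamma\triangle\Gamma^*)\setminus(J\times\cY)}H_p(f)\,d\nu
\]
and $C$ is as in Theorem~\ref{th:calib}.
\end{lm}

\begin{proof}
Write $e=\Delta\cR(\Gamma)=\cE(\Gamma)\le1$. We may assume $\epsilon\le1$.

{\it Step 1: removing the exceptional points.}
Let $J'$ be the set of $x$ at which some $k\notin\Gamma(x)$ has $f_k(x)>\tau$. For $x\in J'$ we have $|\Gamma(x)|=U<K$. Admissibility and Proposition~\ref{pr:margin} then give $K>U\ge3D$, so that $D=1/\theta$ and
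\[
\sum_{k\in\Gamma(x)}(\theta-p_k(x))_+\ge U\theta-1\ge2 .
\]
Hence $\PX(J')\le e/2$.

The sets $\Gamma^*\setminus\Gamma$ and $\Gamma\setminus\Gamma^*$ have equal measure. Remove from the first the points with $x\in J\cup J'$, and from the second those with $x\in J$. Then trim the larger of the two remaining sets, to obtain $S_+\subset\Gamma^*\setminus\Gamma$ and $S_-\subset\Gamma\setminus\Gamma^*$ with a common measure $m\le\beta$. The trimming removes from the first set a measure of at most $U\PX(J)$. Put
\[
e'=\int_{S_+}p\,d\nu-\int_{S_-}p\,d\nu=\int_{S_+\cup S_-}|p-\theta|\,d\nu .
\]
Since $\sum_kp_k=1$, we have $e\le e'+\PX(J\cup J')+U\PX(J)$. Therefore $e\le2e'+4U\PX(J)$. It remains to prove $e'\lesssim\Psi(\epsilon)$ when $m>0$.

{\it Step 2: controlling the shift of the threshold.}
Let $\eta=\mu(\tau+\delta^*)$. On $S_+$ we have $p\ge\theta$ and $y\le\eta$. On $S_-$ we have $p\le\theta$ and $y\ge\eta$. We assume $\eta\ge0$; the other case follows by changing the signs of $p-\theta$, $y$ and $\eta$ and exchanging $S_+$ and $S_-$. By~\eqref{eq:key},
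\[
H_p(f)\ge\frac{|p-\theta|^s}{C_0}-|p-\theta|\eta\ \text{ on }S_+,\qquad
H_p(f)\gtrsim|p-\theta|^s+|p-\theta|\eta+\eta^2\ \text{ on }S_-.
\]
Put $\rho=1/(s-1)$. On both sets, $|p-\theta|\lesssim H_p(f)^{1/s}+\eta^\rho$. Define $t$ by $m=2cKt^\alpha$. H\"older's inequality, and Proposition~\ref{pr:margin}$\,i)$ applied to $S_-$, give respectively
\begin{equation}\label{eq:two}
e'\lesssim m^{1-1/s}\epsilon^{1/s}+m\eta^\rho,\qquad m(t^s+t\eta+\eta^2)\lesssim\epsilon .
\end{equation}

{\it Step 3: optimization.}
We have $m\le\beta\lesssim1$, $\eta\lesssim\sqrt{\epsilon/m}$ and $1/s\ge\rho/2$. Hence $e'\lesssim\epsilon^{\rho/2}$, which is the first bound in $\Psi$.

For the second, let $\delta=\epsilon/K\le1$. By~\eqref{eq:two}, $t\le C\delta^{1/(\alpha+s)}$, and so
\[
e'/K\lesssim\delta^{\frac{\alpha+1}{\alpha+s}}+t^\alpha\eta^\rho .
\]
If $t\le\delta^{1/(\alpha+2)}$, we use $\eta\lesssim(\delta/t^\alpha)^{1/2}$ and get
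\[
t^\alpha\eta^\rho\lesssim t^{\alpha(1-\rho/2)}\delta^{\rho/2}\le\delta^{\frac{\alpha+\rho}{\alpha+2}}.
\]
Otherwise, we use $\eta\lesssim\delta/t^{\alpha+1}$ and get $t^\alpha\eta^\rho\lesssim t^{\alpha-(\alpha+1)\rho}\delta^\rho$. This expression is monotone in $t$. At the endpoints $\delta^{1/(\alpha+2)}$ and $C\delta^{1/(\alpha+s)}$, it is of order $\delta^{(\alpha+\rho)/(\alpha+2)}$ and $\delta^{(\alpha+1)/(\alpha+s)}$ respectively. In all cases $e'\lesssim K\delta^\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:sharp}}

Here and in all later constructions, $V$ is a variable with $\mathbb P(V\le v)=v^\alpha$ on $[0,1]$. The feature $X$ consists of $V$ and finitely many finite-valued coordinates, all independent. Such a space is Borel isomorphic to $\cX$.

Let $0<h\le1/16$, $\eta=h^{s-1}$ and $t\in\{\eta,h\}$. Take $h$ so small that $w=Kt^\alpha\le1$.

{\it The loss.} Let $\phi(z)=\Theta(z)-z$, where $\Theta$ is even, $\Theta(0)=0$, and
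\[
\Theta'(z)=z+h\min\{1,(z-\eta)_+/\eta^2\},\qquad z\ge0.
\]
Then $\varphi_p(z)=\Theta(z)-(2p-1)z$, with minimizer $f^*=(\Theta')^{-1}(2p-1)\in[-1,1]$. On $[0,1]$ we have $\Theta'(z)\le2z^{1/(s-1)}$, so $\Theta(z)\le2z^{s/(s-1)}$. Evaluating $\varphi_p$ at $\pm(|2p-1|/4)^{s-1}$ gives $H_p(0)\ge2^{1-s}|p-1/2|^s$. Thus, if $\theta=1/2$, conditions (L1) and (L2) hold with $\delta^*=0$, $C_0=2^{s-1}$, $B=1$, $L=3$ and $c_1=1/8$.

{\it The distribution.} Let $X=(V,\xi,i)$, where $\xi$ is uniform on $\cY$, and $i=1,2,3,4$ with probabilities $w/2$, $w/2$, $(1-w)/2$, $(1-w)/2$. In these four cases, set
\[
2p_\xi-1=hV,\quad-tV,\quad(1+V)/4,\quad-(1+V)/4 .
\]
The other labels share the remaining probability equally, and each receives at most $1/4$. Then (A1) holds and $\theta=1/2$. On the event $\{\xi=k,\ i\le2\}$, which has probability $t^\alpha$, we have $|p_k-\theta|\ge tV/2$. Elsewhere $|p_k-\theta|\ge1/8$. So (M) holds with $c=2\cdot8^\alpha$.

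{\it The score.} Take $f=f^*$, except that $f_\xi=\eta-\eta^2V$ when $i=1$ and $f_\xi=\eta+\eta^2V$ when $i=2$. For $i=3$ we have $f_\xi\ge1/4-h>\eta$. Up to a null set, $\Gamma=\{f\ge\eta\}$ is therefore $\{k=\xi,\ i\in\{2,3\}\}$. It has information $1/2$, and
\[
\Delta\cR(\Gamma)\ge\frac{wh}4\,\E V=\frac{\alpha}{4(\alpha+1)}Kt^\alpha h .
\]
At the modified points, $|f|$ and $|f^*|$ are at most $\eta+\eta^2$, and $H_p(f)\le\Theta(f)+(2p-1)(f^*-f)$. Here $\Theta(f)\le3\eta^2$. The last term is at most $2h\eta^2$ for $i=1$, and at most $4t\eta$ for $i=2$. Hence $\Delta R_\phi(f)\le\epsilon:=7Kt^{\alpha+1}\eta$.

The choice $t=h$ gives $\Delta\cR(\Gamma)\gtrsim K(\epsilon/K)^{(\alpha+1)/(\alpha+s)}$. The choice $t=\eta$ gives $\Delta\cR(\Gamma)\gtrsim K(\epsilon/K)^{(\alpha+1/(s-1))/(\alpha+2)}$. In both cases $\epsilon$ takes all small values as $h$ varies. \qed

\subsection{Proof of Theorem~\ref{th:erm}}

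The excess $\phi$-risk of $\hat f$ may grow linearly with $K$. The next lemma shows that, up to a small perturbation of $\hat f$, this growth is confined to a set of small probability.

\begin{lm}\label{lm:erm}
There are a score $g$ bounded by $B$ and a set $J\subset\cX$, both depending on the labeled sample, such that $\|g-\hat f\|_\infty\le2/n$ and
\[
\bE\,\PX(J)\le\frac{8\log M_n+9}n,\qquad\bE\int_{J^c\times\cY}H_p(g)\,d\nu\le C(L,c_1)\,\epsilon_n .
\]
\end{lm}

\begin{proof}
Let $f^j$ be the centers of the covering balls that meet $\cF$. At each point of $\Omega$, let $g^j$ be the smallest minimizer of $\varphi_p$ on $[f^j-1/n,f^j+1/n]\cap[-B,B]$. Let $\hat\jmath$ index a ball that contains $\hat f$, and put $g=g^{\hat\jmath}$. Then $\|g-\hat f\|_\infty\le2/n$ and $H_p(g)\le H_p(\hat f)$.

{\it Step 1: the excess risk at the sample points.}
The function $\psi(z)=\phi(-z)-\phi(z)$ is $2L$-Lipschitz on $[-B,B]$. Set
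\[
W_f(x)=\sum_kH_{p_k(x)}(f_k(x)),\qquad\zeta_f(x,y)=\psi(f_y(x))-\sum_kp_k(x)\psi(f_k(x)).
\]
Up to a term that does not depend on $f$, the loss $\sum_k\phi(Z_kf_k(X))$ equals $W_f(X)-\zeta_f(X,Y)$. Fix $\bar f\in\cF$ with finite excess $\phi$-risk, and let $P_n$ denote the mean over the labeled sample. Since $|\zeta_{\hat f}-\zeta_g|\le8L/n$, the definition of $\hat f$ gives
\begin{equation}\label{eq:basic}
P_nW_g\le P_nW_{\bar f}+P_n(\zeta_g-\zeta_{\bar f})+8L/n .
\end{equation}

Fix $j$. Given $X$, the variable $\zeta_{g^j}-\zeta_{\bar f}$ is centered and lies in an interval of length $4L\max_k|g^j_k(X)-\bar f_k(X)|$. By~\eqref{eq:sc}, the square of this maximum is at most $(W_{g^j}+W_{\bar f})(X)/(2c_1)$. With $u=c_1/(2L^2)$, Hoeffding's lemma yields
\[
\E\exp\Big(u\Big[\zeta_{g^j}-\zeta_{\bar f}-\tfrac12(W_{g^j}+W_{\bar f})\Big]\Big)\le1 .
\]
By independence and Jensen's inequality, the expected maximum over $j$ of the empirical mean of the bracket is at most $\log(M_n)/(un)$. With~\eqref{eq:basic}, this gives
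\begin{equation}\label{eq:emp}
\bE P_nW_g\le3\Delta R_\phi(\bar f)+\frac{4L^2\log M_n}{c_1n}+\frac{16L}n .
\end{equation}

{\it Step 2: from the sample to the population.}
For $1\le i\le n$, let $Q_{ji}=\inf\{z\ge0:\PX(W_{g^j}>z)\le i/n\}$. Let $A_i$ be the event that
\[
\E\min\{W_{g^j}(X),Q_{ji}\}\le2P_nW_{g^j}\qquad\text{for all }j.
\]
If $Q_{ji}=0$, the inequality is trivial; in particular $A_n$ always holds. If $Q_{ji}>0$, the variable $\min\{W_{g^j}/Q_{ji},1\}$ lies in $[0,1]$ and has mean at least $i/n$. The multiplicative Chernoff bound therefore gives $\bP(A_i^c)\le M_ne^{-i/8}$.

Let $\hat\imath$ be the first index for which $A_i$ holds. Then
\[
\bE\,\hat\imath\le\sum_{i\ge0}\min\{1,M_ne^{-i/8}\}\le8\log M_n+9 .
\]
Take $J=\{W_g>Q_{\hat\jmath\hat\imath}\}$. We have $\PX(J)\le\hat\imath/n$ and $\int_{J^c}W_g\,d\PX\le2P_nW_g$. We conclude by~\eqref{eq:emp}, taking the infimum over $\bar f$.
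\end{proof}

Let $\tG$ be the upper set with information $\beta$ for the ranking by $(\1_{\Omega_U},\hat f)$, and let $\tau=\inf_{\tG}\hat f$. Then $\Omega_U\cap\{\hat f>\tau\}\subset\tG\subset\Omega_U$. If a label outside $\Omega_U(x)$ has a score above $\tau$, so do all the labels in $\Omega_U(x)$, and $|\tG(x)|=U$. Hence Lemma~\ref{lm:robust} applies to $\tG$ and $\hat f$.

We use it with the set $J$ of Lemma~\ref{lm:erm}. Since $H_p(\hat f)\le H_p(g)+2L/n$ and $\nu(\tG\triangle\Gamma^*)\le2\beta$,
\[
\epsilon\le\int_{J^c\times\cY}H_p(g)\,d\nu+\frac{4L\beta}n .
\]
Recall that $\beta\le D\le2(2c)^{1/\alpha}$. By concavity of $\Psi$, the excess risk $e=\Delta\cR(\tG)$ satisfies
\[
\bE e\lesssim\Psi(\epsilon_n)+\frac{U\log M_n}n .
\]
Upper sets are nested and $p\le1$, so $\Delta\cR(\hG_U)\le e+(\beta-\cI(\hG_U))_+$. Parts $i)$ and $ii)$ of Lemma~\ref{lm:unl}, applied conditionally on the labeled sample, give the first bound. Part $iii)$ with $\Omega_0=\Omega_U$ gives the second, because $\sqrt{v/N}\le D/\sqrt N+De+U/N$. \qed

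\subsection{Proof of Proposition~\ref{pr:cap}}

Let $X=(V,i)$, where the cell index $i\in\{0,\dots,d\}$ takes each nonzero value with probability $1/n$. Put
\[
p_1=\frac{4-V}6,\qquad p_2=\frac{2-V}6,\qquad p_k=\frac V{3(K-2)}\quad(k\ge3).
\]
Then $\theta=1/3$ and $|p_k-\theta|\ge V/6$, so (A1) and (M) hold.

Let $0<\eta<1/(3d)$. For $w\in[0,1]^d$, set $y_w(i)=w_i$ for $i\ge1$ and $y_w(0)=\eta\sum_j(1-w_j)$. Define $f^w_k=2(p_k+y_w(i))-1$. The class $\cF$ corresponds to $w\in\{0,1\}^d$, and its convex hull to $w\in[0,1]^d$. We have $\Delta R_\phi(f^0)\le4K\eta^2d^2$, which tends to zero with $\eta$.

Since $\sum_k(\1_{\{Y=k\}}-p_k)=0$, the loss of $f^w$ equals $4Ky_w(i)^2$ plus a term free of $w$. Call a cell $j\ge1$ bad if the labeled sample misses it and meets cell $0$. This has probability at least $(1-1/n)^n-4^{-n}\ge1/4$.

For a bad cell $j$, every empirical minimizer has $w_j=1$. All the points of that cell then rank above all the points of cell $0$. As $\nu(i\ne0)=Kd/n\le1$, the set $\tG$ contains every bad cell entirely, up to a null set. Each bad cell contributes at least $(K-2)/(6n)\ge K/(12n)$ to $\cE(\tG)$. Hence $\bE\Delta\cR(\tG)\ge Kd/(48n)$. Finally, $|\cR(\hG_K)-\cR(\tG)|\le|\cI(\hG_K)-\beta|$, whose expectation tends to zero as $N\to\infty$ by Lemma~\ref{lm:unl}$\,iii)$. \qed

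\subsection{Proof of Theorem~\ref{th:minimax}: upper bound}

{\it Step 1: the selected element.}
For $q\in\cQ$, put
\[
h_q^2(x)=\sum_k\big(\sqrt{q_k(x)+\lambda}-\sqrt{p_k(x)+\lambda}\big)^2\le\sum_k|q_k(x)-p_k(x)|\le2,
\]
and $r_k=(q_k+\lambda)/(p_k+\lambda)$. Note that $\sum_k(p_k+\lambda)(r_k-1)=0$. Using $z\le e^{z-1}$, we obtain
\begin{align*}
\E[\ell_q-\ell_p\,|\,X]&\le\sum_k(p_k+\lambda)\Big(\frac1{r_k}-1\Big)=\sum_k\frac{(p_k-q_k)^2}{q_k+\lambda}\le\beta\sum_k(p_k-q_k)^2,\\
\E\big[e^{-(\ell_q-\ell_p)/2}\,\big|\,X\big]&=\Big(\sum_kp_k\sqrt{r_k}\Big)\prod_kr_k^{\lambda/2}\le\exp\Big(\sum_k(p_k+\lambda)(\sqrt{r_k}-1)\Big)=e^{-h_q^2(X)/2}.
\end{align*}
Since $e^{-z/2}\le1-z/4$ on $[0,2]$, the second line gives $\E e^{-(\ell_q-\ell_p)/2}\le e^{-\E h_q^2(X)/4}$. Let $P_{n_1}$ be the mean over the first $n_1$ observations. By independence and Jensen's inequality,
\[
\bE\max_{q\in\cQ}\Big\{\tfrac14\E h_q^2(X)-\tfrac12P_{n_1}(\ell_q-\ell_p)\Big\}\le\frac{\log M}{n_1}.
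\]
Write $h^2=\int h_{\hat q}^2\,d\PX$. Comparing the empirical loss of $\hat q$ with that of the best element of $\cQ$, we get
\begin{equation}\label{eq:hell}
\bE h^2\le2\beta a+8\log(M)/n .
\end{equation}

In Steps 2--4 we condition on $\hat q$ and write $q=\hat q$, $q'=q\1_{\{q\ge t_0\}}$ and $\hG=\hG^{\rm ag}$. Put
\[
\omega=\min\Big\{\sqrt{\frac D{\beta N'}},\ \frac1T\Big\}\ge\frac1{\sqrt{N'}},\qquad b=\beta t_0\1_{\{\theta<2t_0\}}.
\]
If $b\ne0$, then $b=1/T$ and $D\ge\beta T/2$. Hence $b\le\sqrt2\,\omega$ in all cases.

{\it Step 2: an upper set with large risk leaves part of the budget unused.}
Let $S$ be an upper set with $\nu(S)\le\beta$ and $r=\Delta\cR(S)>0$. Choose $t\in[0,1]$ such that $q'\ge t$ on $S$ and $q'\le t$ outside $S$. We claim that
\begin{equation}\label{eq:claim}
r\ge r_0:=2000\,\Phi(h^2)+4b\quad\Longrightarrow\quad t(\beta-\nu(S))\ge r/2 .
\end{equation}
We start from the identity
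\[
r=t(\beta-\nu(S))+\int_{\Gamma^*\setminus S}(p-t)\,d\nu+\int_{S\setminus\Gamma^*}(t-p)\,d\nu .
\]
On $S\setminus\Gamma^*$ we have $t-p\le|p-q|$. On $\Gamma^*\setminus S$ we have
\[
p-t\le p-q'\le2|p-q|+t_0\1_{\{\theta<2t_0\}},
\]
because $q<t_0$ and $\theta\ge2t_0$ imply $q\le p/2$ there. Thus, with $A=S\triangle\Gamma^*$,
\begin{equation}\label{eq:split}
r\le t(\beta-\nu(S))+2\int_A|p-q|\,d\nu+b .
\end{equation}

Let $m=\min\{1,(\kappa r^\alpha)^{1/(1+\alpha)}\}$. By~\eqref{eq:excess}, $\int_A|p-\theta|\,d\nu\le r$. Proposition~\ref{pr:margin}$\,i)$ and $\nu(A)\le2\beta$ then give $\nu(A)\le2\beta m$. Proposition~\ref{pr:margin}$\,ii)$ gives $\kappa\ge2^{-1-\alpha}$, so that $r\le2m$. Consequently
\[
\int_A(p+\lambda)\,d\nu\le r+(\theta+\lambda)\nu(A)\le6m .
\]
Apply $|u^2-v^2|\le(u-v)^2+2u|u-v|$ with $u=\sqrt{p+\lambda}$ and $v=\sqrt{q+\lambda}$. By the Cauchy--Schwarz inequality,
\[
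2\int_A|p-q|\,d\nu\le2h^2+10h\sqrt m .
\]
If $r\ge2000\,\Phi(h^2)$, then either $r\ge2000h$ or $r^{2+\alpha}\ge2000^{2+\alpha}\kappa h^{2+2\alpha}$. In both cases $h^2m\le r^2/2000$, and hence $h^2\le r/1000$. The last display is then at most $r/4$. Since $b\le r/4$, inequality~\eqref{eq:split} proves~\eqref{eq:claim}.

{\it Step 3: the risk.}
Taking $S=\tG$ in~\eqref{eq:claim} shows that $e=\Delta\cR(\tG)\le r_0$. For $r_0<r\le1-\cR(\Gamma^*)$, take an upper set $S$ with $\Delta\cR(S)=r$. It is contained in $\tG$. If $\Delta\cR(\hG)>r$, then $\hat\nu(S)>\beta$, and~\eqref{eq:claim} gives $t(\hat\nu-\nu)(S)\ge r/2$. Now $0\le t|S(x)|\le\sum_kq_k(x)=1$. By Hoeffding's inequality, this event has probability at most $e^{-N'r^2/2}$. Together with Lemma~\ref{lm:unl}$\,i)$,
\[
\bE\big[|\Delta\cR(\hG)|\,\big|\,\hat q\big]\le\min\{1,r_0\}+4/\sqrt{N'} .
\]

{\it Step 4: the size.}
The set $\Omega_0=\{q'>0\}\cup\{k\le\lfloor\beta\rfloor+1\}$ is an upper set. Its sections have more than $\beta$ and at most $U=3\beta T$ elements, so Lemma~\ref{lm:unl}$\,iii)$ applies. We have $U/(\beta N')=3/T^2\le3\omega$. If $D\ge\beta T$, the bound $v\le U\beta$ gives $\beta^{-1}\sqrt{v/N'}\le\sqrt3/T=\sqrt3\,\omega$. If $D<\beta T$, the other bound on $v$ gives
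\[
\beta^{-1}\sqrt{v/N'}\le\omega\sqrt{1+3Te}\le\omega+3e,
\]
since $\omega T\le1$.

Steps 3 and 4 show that $\bE[\cL(\hG)\,|\,\hat q]\lesssim\min\{1,\Phi(h^2)\}+\omega$, with an absolute constant. We conclude by concavity of $\min\{1,\Phi\}$, inequality~\eqref{eq:hell}, the bound $N'\ge(n+N)/3$ and Proposition~\ref{pr:margin}$\,ii)$. \qed

\subsection{Proof of Theorem~\ref{th:minimax}: lower bound}

The function $\min\{1,\Phi\}$ is subadditive. It is therefore enough to prove three separate lower bounds, for the terms in $M$, in $a$ and in $n+N$.

\medskip
{\it Step 1: a hypercube of distributions.}
Let $K'=\lceil2\beta\rceil$, unless $K=\lceil2\beta\rceil+1$, in which case let $K'=K$. Since $K-K'\ne1$, we can fix nonzero numbers $z_k\in[-1,1]$, $K'<k\le K$, with sum zero. Put
\[
\theta=\Big(K'+\frac{K-K'}{2K}\Big)^{-1}.
\]
Then $K'\le4\beta$, $1/\theta\le5\beta$ and $4/5\le\theta K'\le1$.

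Let $d\ge1$ and $h,w\in(0,1]$. Take $X=(V,\xi,j,i)$, where $\xi$ is uniform modulo $K$, the variable $j\in\{\lfloor\beta\rfloor,\lceil\beta\rceil\}$ has mean $\beta$, and $i\in\{0,\dots,d\}$ takes each nonzero value with probability $w/d$. We have $1/5\le j/K'\le2/3$.

Let $A_0=\{1,\dots,j\}$ and $A_1=\{K'-j+1,\dots,K'\}$, so that $|A_0\triangle A_1|\ge2K'/5$. Put $h_0=1$, and $h_i=h$ for $i\ge1$. For $\sigma\in\{0,1\}^d$, with $\sigma_0=0$ and labels read modulo $K$, define
\[
p^\sigma_{k+\xi}(X)=\begin{cases}\theta\big(1+h_iV(\1_{\{k\in A_{\sigma_i}\}}-j/K')\big),&1\le k\le K',\\[2pt]
\dfrac\theta{2K}(1+Vz_k),&K'<k\le K.\end{cases}
\]
These are probability vectors, and (A1) holds. Exactly $j$ coordinates exceed $\theta$, so $G(\theta)=\beta$. Moreover $G(t)>\beta$ for $t<\theta$. Thus $\theta$ is the oracle threshold.

A given label corresponds to $k\le K'$ and $i\ge1$ with probability $wK'/K$. Its distance to $\theta$ is at least $\theta hV/5$ in that case, and at least $\theta V/5$ otherwise. Hence, for every label $l$,
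\[
\PX(|p^\sigma_l-\theta|\le t)\le(25\beta t)^\alpha\Big(1+\frac{4\beta w}{Kh^\alpha}\Big).
\]
So (M) holds provided that $w\le\kappa'h^\alpha$, where $\kappa'=\kappa/(8\cdot25^\alpha)\ge1/2$. Given $\epsilon\in(0,1/2]$, we choose
\[
h=\max\{\sqrt\epsilon,\ (\epsilon/\kappa')^{1/(\alpha+2)}\},\qquad w=\epsilon/h^2 .
\]
All the constraints are then met, and $wh\ge\Phi(\epsilon)/25$.

\medskip
{\it Step 2: the terms in $M$ and $a$.}
Let $\sigma$ and $\sigma'$ differ only in coordinate $i$. The marginal $\PX$ is the same for both. The $K'$ probabilities that may differ are at least $\theta/3$, and they differ by at most $\theta h$. Bounding the Kullback--Leibler divergence of one observation by its $\chi^2$ divergence, we find that the divergence between the laws of the data is at most $3nwh^2/d=3n\epsilon/d$. If $d\ge6n\epsilon$, their total variation distance is at most $1/2$ by Pinsker's inequality.

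For any $\Gamma$, the contributions of cell $i$ to $\cE(\Gamma)$ under $\sigma$ and under $\sigma'$ sum to at least
\[
\frac wd\cdot\frac{2K'}5\cdot\frac{\theta h}5\,\E V\gtrsim\frac{wh}d .
\]
Averaging over $\sigma$ and summing over $i$, as in Assouad's lemma, we obtain for every estimator
\[
\max_\sigma\bE_\sigma\cL(\hG)\ge\max_\sigma\bE_\sigma\cE(\hG)\gtrsim wh\gtrsim\Phi(\epsilon).
\]

For the term in $M$, take $d=\lfloor\log_2M\rfloor$, $\epsilon=\min\{1/2,d/(6n)\}$ and $\cQ=\{p^\sigma:\sigma\in\{0,1\}^d\}$. For the term in $a$, when $a>0$, take $d=3n$, $\epsilon=\min\{1/2,\beta a\}$ and $\cQ=\{p^0\}$. The latter choice is allowed because
\[
\int(p^\sigma-p^0)^2\,d\nu\le wK'\theta^2h^2\le\epsilon/\beta\le a .
\]

\medskip
{\it Step 3: the term in $\bar N=n+N$.}
Let
\[
l=\big\lfloor\min\{4K/5,\ c^{1/\alpha}/30,\ 2\beta\bar N^{1/3}\}\big\rfloor,\qquad\pi=\frac\beta l,\qquad\zeta=\frac1{16}\sqrt{\frac\pi{\bar N}} .
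\]
The integer $\lceil4\beta/3\rceil$ is at most $2\beta$. It is also at most $\lceil2K/3\rceil\le4K/5$, since $K\ge3$. Hence $l\ge4\beta/3$, and $\bar N^{-1/3}/2\le\pi\le3/4$. It follows that $(\pi\bar N)^{-1/2}\le\min\{\sqrt2,3\pi\}$ and $\zeta\le\pi/8$.

Take $X=(V,i)$ with $i\in\{0,1,2\}$. Put $y=(2i+2-V)/6$ and
\[
p_k(X)=\frac{1-y}K+\frac yl\,\1_{\{k\le l\}},\qquad\cQ=\{p\}.
\]
We consider two distributions $\mathbb P_0$ and $\mathbb P_1$ with this same $p$. Under them, the law of $i$ is respectively
\[
(1-\pi,\ \zeta,\ \pi-\zeta)\qquad\text{and}\qquad(1-\pi-\zeta,\ \zeta,\ \pi).
\]
Let $\varrho=1/l-1/K\ge1/(5l)$. The oracle outputs $\{1,\dots,l\}$ when $i\ge1$ under $\mathbb P_0$, and when $i=2$ under $\mathbb P_1$; otherwise it outputs nothing. The two thresholds are $1/K+\varrho/3$ and $1/K+2\varrho/3$. In both cases (A1) holds, and $|p_k-\theta|\ge V/(30l)$ for all $k$, so (M) holds too.

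The $\chi^2$ divergence for one observation, labeled or not, is $\zeta^2/(1-\pi)+\zeta^2/(\pi-\zeta)\le5\zeta^2/\pi$. By Pinsker's inequality, the two laws of the data are at total variation distance at most $1/2$.

Fix a set $\Gamma$. Let $s_i$ be its mean size given $i$, and let $\Sigma$ be the sum of the values of $\cL(\Gamma)$ under $\mathbb P_0$ and $\mathbb P_1$. The two values of $\cI(\Gamma)$ differ by $\zeta(s_2-s_0)$, so
\[
\Sigma\ge\zeta|s_2-s_0|/\beta .
\]
Under $\mathbb P_1$, we have $|p_k-\theta|\ge1/(30l)$ whenever $i\ne1$, and $i=0$ has probability at least $1/8$. Since $\cL\ge\cE$,
\[
\Sigma\ge\frac{\pi(l-s_2)_++s_0/8}{30l}\ge\frac\pi{240\,l}\,\big(l-(s_2-s_0)\big).
\]
We use the first inequality if $s_2-s_0\ge l/2$, and the second otherwise. This gives
\[
\Sigma\ge\min\Big\{\frac\zeta{2\pi},\frac\pi{480}\Big\}\ge\frac1{1440}\sqrt{\frac l{\beta\bar N}} .
\]
By Le Cam's two-point argument, every estimator has an expected loss of at least a quarter of this bound under $\mathbb P_0$ or under $\mathbb P_1$. Since $l\ge\min\{K,c^{1/\alpha},\beta\bar N^{1/3}\}/60$, this is the second term of $\mathfrak r$ up to an absolute constant. \qed

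\end{document}
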